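\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fl}{{\mathfrak{l}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\fz}{{\mathfrak{z}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{conjj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

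\title{Quantization of non-regular shift of argument subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Frenkel and Toledano Laredo conjectured that the commutative subalgebra $\hat F(\mu)\subset U(\fg)$ obtained from the center at the critical level quantizes the shift of argument subalgebra $F(\mu)\subset S(\fg)$ for every $\mu$, regular or not. This was known in types $A$ and $C$. We prove it in types $B$, $D$ and $G_2$, and hence for all classical Lie algebras. We also prove it for all non-nilpotent $\mu$ in types $F_4$ and $E_6$, and for a large class of $\mu$ in types $E_7$ and $E_8$. The proof degenerates $\hat F(\mu)$ to a tensor product of subalgebras attached to the semisimple and nilpotent parts of $\mu$. It also uses a new formula for the Feigin--Frenkel center of $\fso_N$, which is quadratic in Pfaffians.
\end{abstract}

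\maketitle

\section{Introduction}

\subsection{Shift of argument subalgebras and their quantization.}
Let $\fg$ be a complex reductive Lie algebra, identified with its dual by an invariant form. For $\mu\in\fg$, the derivatives of all orders of the invariant polynomials in the direction $\mu$ generate a Poisson commutative subalgebra $F(\mu)\subset S(\fg)$, introduced by Mishchenko and Fomenko \cite{MF}. Vinberg \cite{V} asked whether $F(\mu)$ is the associated graded of a commutative subalgebra of $U(\fg)$.

Rybnikov \cite{R1} and Feigin, Frenkel and Toledano Laredo \cite{FFTL} used the center of the affine vertex algebra at the critical level to construct a commutative subalgebra $\hat F(\mu)\subset U(\fg)$ with $\gr\hat F(\mu)\supset F(\mu)$. For regular $\mu$ this inclusion is an equality \cite{FFTL}.

\begin{conjj}[{\cite[Conjecture 1]{FFTL}}]
One has $\gr\hat F(\mu)=F(\mu)$ for every $\mu\in\fg$.
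\end{conjj}

\subsection{Non-regular parameters.}
Futorny and Molev \cite{FM} proved the conjecture in type $A$. Molev and Yakimova \cite{MY} proved it in type $C$, and gave sufficient conditions which apply to certain $\mu$ in other types. To our knowledge, the orthogonal case has remained open.

In types $A$ and $C$ the algebra $F(\mu)$ is always free. For $\fso_N$ it need not be: the lowest terms of the basic invariants at a nilpotent element can be algebraically dependent, as observed in \cite{PPY}. One must therefore find all relations in $F(\mu)$ and show that they survive quantization.

Write $\mu=s+e$ for the Jordan decomposition, and let $\fl$ be the centralizer of $s$. Thus $e$ is a nilpotent element of $\fl$.

\medskip
\noindent{\bf Main Theorem.} \emph{Suppose that the component of $e$ in each simple ideal of $\fl$ of type $F_4$, $E_6$, $E_7$ or $E_8$ is zero or regular. Then $\gr\hat F(\mu)=F(\mu)$. In particular, the conjecture holds for all $\mu$ when $\fg$ is of type $A$, $B$, $C$, $D$ or $G_2$.}
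\medskip

\subsection{Segal--Sugawara vectors for $\fso_N$.}
The known explicit generators of the Feigin--Frenkel center for $\fso_N$ \cite{M1,M2,Y} are, apart from the Pfaffian, quantizations of sums of permanents. The behaviour of the invariants near a nilpotent element is better described by sums of minors. We show that the sum of the principal $d\times d$ minors is quantized by
$$
S_d=\sum_{J}\binom{N-1-|J|}{d-|J|}\bigl(T^{d-|J|}\Pf_J\bigr)\Pf_J .
$$
Here $\Pf_J$ are the sub-Pfaffians of the matrix of generators and $T$ is the translation operator. This formula plays the role that the column determinant \cite{CT,CM} plays in type $A$. It is an affine counterpart of the Casimir elements $\sum_{|J|=d}\Pf_J^2$ studied in \cite{MN,IU}.

\subsection{Degeneration to a Levi subalgebra.}
Our degeneration step follows the work of Ilin and Rybnikov \cite{IR} on the Yangian of $\fgl_n$. They compare Bethe subalgebras and shift of argument subalgebras of different ranks by means of the Olshanski centralizer homomorphism. They then degenerate the parameter, find a tensor product of smaller algebras inside the limit, and finish by comparing Poincar\'e series.

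We work with the Bethe subalgebra of $U(\fg[t])$, whose evaluation image is $\hat F(\mu)$. The parabolic Harish-Chandra homomorphism relates it to the Bethe subalgebra for $\fl$, and the degeneration is
$$
\lim_{\ve\to0}\hat F(s+\ve e)=\hat F(s)\otimes_{ZU(\fl)}\hat F_\fl(e).
$$
For curves of regular semisimple elements, limits of this kind were described in \cite{Sh,IR,HKRW}. Our curve stays in the adjoint orbit of $\mu$, so the limit measures the size of $\hat F(\mu)$ itself.

\subsection{Plan of the proof.}
For nilpotent $e$ in a classical Lie algebra, we show that the generators of $F(e)$ satisfy only two kinds of relations. Some generators vanish, and the remaining relations involve only generators lying in $S(\fa)$ for an abelian subalgebra $\fa$. With suitable Segal--Sugawara vectors, both kinds of relations hold without quantum corrections, already in $U(\fg[t])$ (Theorem~\ref{nilp}).

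For general $\mu$, the Harish-Chandra homomorphism embeds the Bethe subalgebra of $(\fg,\mu)$ into that of $(\fl,e)$ (Proposition~\ref{hc}). Relations for $\fl$ therefore give relations in $\hat F(\mu)$. The degeneration shows that their leading terms account for all relations in $F(\mu)$ (Theorem~\ref{descent}).

\subsection{The remaining exceptional cases.}
We do not prove the conjecture in full for $F_4$, $E_6$, $E_7$ and $E_8$. The Main Theorem covers all non-nilpotent $\mu$ in types $F_4$ and $E_6$. In types $E_7$ and $E_8$ it covers all $\mu$ for which $\fl$ has no simple ideal of type $E$. By Theorem~\ref{descent}, the rest would follow if the condition of Definition~\ref{adm} were verified for the finitely many remaining nilpotent orbits.

\subsection{Organization of the paper.}
Section~2 concerns the Feigin--Frenkel center and Bethe subalgebras. Section~3 concerns shift of argument subalgebras and their relations. Section~4 contains a lemma on Berezin integrals. The theorems are stated in Section~5 and proved in Section~6.

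\section{The Feigin--Frenkel center and Bethe subalgebras.}

\subsection{Definitions.}
Let $\fg$ be reductive of rank $\ell$, with adjoint group $G$ and a non-degenerate invariant symmetric form $(\,,)$. Write $x[n]=xt^n$ and $\hat\fg_-=t^{-1}\fg[t^{-1}]$. We give $x[-r]$ \emph{weight} $r$, and denote by $T$ the derivation of $U(\hat\fg_-)$ with $Tx[-r]=r\,x[-r-1]$.

Identify $U(\hat\fg_-)$ with the vacuum module over the affine Lie algebra at the critical level, which is $-\frac12$ times the Killing form. The \emph{Feigin--Frenkel center} $\fz(\hat\fg)$ is the space of $\fg[t]$-invariants in this module. It is a $T$-stable commutative subalgebra of $U(\hat\fg_-)$, whose elements are called Segal--Sugawara vectors. It contains $Q=\frac12\sum x_a[-1]^2$, where $x_a$ is an orthonormal basis of $\fg$.

Elements $S_1,\dots,S_\ell\in\fz(\hat\fg)$ of weights $d_1,\dots,d_\ell$ form a \emph{complete set} if their images $H_1,\dots,H_\ell$ under the homomorphism
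\begin{equation}\label{top}
U(\hat\fg_-)\to S(\fg),\qquad x[-r]\mapsto\delta_{r1}x,
\end{equation}
freely generate $S(\fg)^\fg$. Recall that $\sum d_i=\frac12(\dim\fg+\ell)$.

\begin{thm}[\cite{FF,Fr}]\label{ff}
Complete sets exist. For any complete set, the elements $T^kS_i$ with $k\ge0$ freely generate $\fz(\hat\fg)$. The associated graded of $\fz(\hat\fg)$ for the PBW filtration is the algebra of $\fg[[\zeta]]$-invariant polynomial functions on $\fg[[\zeta]]$. Here $x[-r]$ is regarded as the function $(x,\gamma_{r-1})$ of $\gamma=\sum\gamma_k\zeta^k$.
\end{thm}

\subsection{Bethe subalgebras.}\label{bethe}
For $\mu\in\fg$ define a homomorphism $\rho_\mu:U(\hat\fg_-)\to U(\fg[t])[[\zeta]]$ by
$$
\rho_\mu(x[-r])=\delta_{r1}(\mu,x)+\frac{x}{(\zeta^{-1}-t)^r}
=\delta_{r1}(\mu,x)+\sum_{n\ge0}\binom{n+r-1}{n}x[n]\,\zeta^{n+r}.
$$
It intertwines $T$ with $\zeta^2\partial_\zeta$. Write $\rho_\mu(S)=\sum_k S^{(k)}\zeta^k$.

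The \emph{Bethe subalgebra} $B(\mu)\subset U(\fg[t])$ is generated by the $S^{(k)}$ with $S\in\fz(\hat\fg)$, or equivalently by the $S_i^{(k)}$ with $k\ge1$. It is commutative: since $[T^aS,S']=0$ for all $a$, the series $[\rho_\mu(S)(\zeta_1),\rho_\mu(S')(\zeta_2)]$ vanishes to infinite order on the diagonal. For $S\in\fz(\hat\fg)$ the map $\mu\mapsto\rho_\mu(S)$ is $G$-equivariant. In particular, $B(\mu)$ commutes with the centralizer $\fg_\mu$.

Filter $U(\fg[t])$ by $\deg x[n]=n+1$. The associated graded is the algebra of polynomial functions of $\gamma\in\mu+\zeta\fg[[\zeta]]$, with $x[n]$ corresponding to $(x,\gamma_{n+1})$. The element $S_i^{(k)}$ has degree at most $k$. Its symbol in degree $k$ is the coefficient of $\zeta^k$ in $H_i(\gamma)$.

Let $\ev:U(\fg[t])\to U(\fg)$ be the evaluation at $t=0$. For $S$ of weight $d$, let $\rho_\mu(S)_q$ be the part of $\rho_\mu(S)$ of degree $q$ in $\mu$. The definition of $\rho_\mu$ gives
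\begin{equation}\label{order}
\rho_\mu(S)_q=\zeta^{d-q}\bigl(a_q+O(\zeta)\bigr),\qquad \ev\rho_\mu(S)_q=\zeta^{d-q}a_q,\qquad a_q\in U(\fg).
\end{equation}

The next lemma is an easier variant of Rybnikov's description of $\fz(\hat\fg)$ as the centralizer of $Q$ \cite{R2}.

\begin{lem}\label{quad}
\begin{enumerate}
\item An element of $U(\hat\fg_-)$ which commutes with all $T^kQ$ belongs to $\fz(\hat\fg)$.
\item If an element of $U(\fg[t])$ commutes with all coefficients of $\rho_\mu(Q)$, then its symbol is invariant under the adjoint action of $\zeta\fg[[\zeta]]$ on $\mu+\zeta\fg[[\zeta]]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $(c_0,\sigma)=(0,1)$ in case (1) and $(c_0,\sigma)=(1,-1)$ in case (2). In both cases the symbol $f$ is a polynomial in the $\gamma_c$ with $c\ge c_0$, and the Poisson bracket is
$$
\{(x,\gamma_b),(y,\gamma_c)\}=([x,y],\gamma_{b+c+\sigma}).
$$
The function $f$ commutes with $\bar Q_k=\frac12\sum_{a+b=k}(\gamma_a,\gamma_b)$. Let $\nabla_cf$ be its gradient with respect to $\gamma_c$. Then
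$$
0=\{\bar Q_k,f\}=\sum_{c\ge c_0}\ \sum_{a=0}^{k-c_0}\bigl([\gamma_a,\nabla_cf],\gamma_{k+c+\sigma-a}\bigr).
$$
Each summand is skew-symmetric in the two $\gamma$'s. For large $k$, the terms with $a>c-c_0$ therefore cancel each other, leaving
$$
\sum_{n\ge c_0}\Bigl(\gamma_{k+\sigma+n},\ \sum_{c\ge n}[\gamma_{c-n},\nabla_cf]\Bigr)=0.
$$
For large $k$ the variables $\gamma_{k+\sigma+n}$ do not occur in the inner sums, so every inner sum vanishes. This says that $f$ is invariant under $\zeta^n\fg$ for all $n\ge c_0$, which proves (2). In case (1), Theorem~\ref{ff} gives an element of $\fz(\hat\fg)$ with symbol $f$. We subtract it and use induction on the degree.
\end{proof}

\subsection{The Harish-Chandra homomorphism.}
Let $\fl$ be the centralizer of a semisimple element $s$, and choose a parabolic decomposition $\fg=\fu_-\oplus\fl\oplus\fu$. On the invariants of the center of $\fl$ in $U(\fg[t])$, the projection to $U(\fl[t])$ along the left ideal generated by $\fu[t]$ is an algebra homomorphism. We denote it by $\hc$, and use the same notation for the analogous projection from $U(\hat\fg_-)$ to $U(\hat\fl_-)$. Objects attached to $\fl$ will carry the index $\fl$.

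\begin{prop}\label{hc}
Let $\mu=s+e$, where $e\in\fl$ is nilpotent.
\begin{enumerate}
\item One has $\hc(\fz(\hat\fg))\subset\fz(\hat\fl)$, and $\hc\circ\rho_\mu=\rho^\fl_\mu\circ\hc$ on $\fz(\hat\fg)$.
\item The map $\hc$ is injective on the space of elements of $U(\fg[t])$ which commute with the center of $\fl$ and with all coefficients of $\rho_\mu(Q)$. In particular, it is injective on $B(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $\hc$ commutes with $T$, and $\hc(Q)=Q_\fl+h[-2]$ with $h$ central in $\fl$. Hence $\hc(\fz(\hat\fg))$ commutes with all $T^kQ_\fl$, and Lemma~\ref{quad}(1) applies to $\fl$. The second assertion holds because $(\mu,\fu)=0$.

(2) The operator $\ad\mu$ is invertible on $\fu_-\oplus\fu$. Working order by order in $\zeta$, we see that each element of $\mu+\zeta\fg[[\zeta]]$ is conjugate under $\exp(\zeta\fg[[\zeta]])$ to an element of $\mu+\zeta\fl[[\zeta]]$. Let $b\ne0$ belong to the space in question. By Lemma~\ref{quad}(2), its symbol has non-zero restriction to $\mu+\zeta\fl[[\zeta]]$. This restriction is the symbol of $\hc(b)$ in the same degree.
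\end{proof}

\section{Shift of argument subalgebras.}

\subsection{The algebras $F(\mu)$ and $\hat F(\mu)$.}
Define $H_i^{(k)}\in S^k(\fg)$ by
$$
H_i(\mu+\zeta x)=\sum_{k=0}^{d_i}H_i^{(k)}(x)\,\zeta^k .
$$
The algebra $F(\mu)$ is generated by these elements, and $\hat F(\mu)=\ev B(\mu)$ by definition. The element $\ev S_i^{(k)}$ has degree at most $k$, and its symbol in degree $k$ is $H_i^{(k)}$. By \eqref{order}, it vanishes for $k>d_i$.

We need the following fact, and only for $\mu$ semisimple or nilpotent.

\begin{thm}[{\cite[Section 2]{MY}}]\label{trdeg}
One has $\trdeg F(\mu)=\ell+\frac12(\dim\fg-\dim\fg_\mu)$.
\end{thm}

\subsection{Limit subalgebras.}\label{limits}
Let $\mu=s+e$ as above. For $\ve\ne0$ the elements $s+\ve e$ are all conjugate. Hence the filtered components $\hat F(s+\ve e)\cap U(\fg)_{\le n}$ have constant dimension, and have a limit in the Grassmannian as $\ve\to0$. Following \cite{IR}, we define $\lim\hat F(s+\ve e)$ as the union of these limits over all $n$. The graded algebra $\lim F(s+\ve e)$ is defined in the same way. It has the same Poincar\'e series as $F(\mu)$.

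\begin{defn}\label{adm}
A nilpotent element $e\in\fg$ is \emph{admissible} if, for some complete set, the assignment $H_i^{(k)}\mapsto S_i^{(k)}$, $1\le k\le d_i$, extends to an algebra homomorphism $F(e)\to B(e)$.
\end{defn}

Thus every relation between the generators of $F(e)$ must hold, unchanged, in $U(\fg[t])$. An element of a direct sum of Lie algebras is admissible if its components are.

\begin{lem}\label{criterion}
Let $e$ be nilpotent. Suppose we are given a complete set, integers $1\le m_i\le d_i$, a subset $\Phi\subset\{1,\dots,\ell\}$ and an abelian subalgebra $\fa\subset\fg$. Put
$$
\Delta=\tfrac12(\dim\fg_e+\ell)-\sum_i m_i,
$$
and assume the following.
\begin{enumerate}
\item[(a)] $\rho_e(S_i)=O(\zeta^{m_i})$ for all $i$.
\item[(b)] For $i\in\Phi$, the element $S_i^{(m_i)}$ lies in $S^{m_i}(\fa)\subset U(\fa)$.
\item[(c)] The algebra $C$ generated by the elements in {\rm(b)} satisfies $\trdeg C\le|\Phi|-\Delta$.
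\end{enumerate}
Then $F(e)$ is the polynomial algebra over $C$ in the remaining elements $H_i^{(k)}$, $m_i\le k\le d_i$, and $e$ is admissible.
\end{lem}

\begin{proof}
By (a), both $S_i^{(k)}$ and $H_i^{(k)}$ vanish for $k<m_i$. By (b), for $i\in\Phi$ the elements $S_i^{(m_i)}$ and $H_i^{(m_i)}$ coincide in $U(\fa)=S(\fa)$. The number of remaining generators of $F(e)$ is
$$
\sum_i(d_i+1-m_i)-|\Phi|=\ell+\tfrac12(\dim\fg-\dim\fg_e)+\Delta-|\Phi|.
$$
By (c) and Theorem~\ref{trdeg}, they are algebraically independent over $C$. Since $B(e)$ is commutative and contains $C$, the required homomorphism exists.
\end{proof}

When $\Delta=0$ we take $\Phi=\emptyset$, and only (a) has to be checked.

\section{Berezin integrals.}

\subsection{Notation.}
Let $V=\BC^N$. Let $\alpha$ be a covector and $\beta$ a vector whose coordinates generate a Grassmann algebra. The Berezin integral $\int$ takes the coefficient of $\prod_i\alpha_i\beta_i=(\alpha\beta)^N/N!$. It does not depend on the basis of $V$, and $\int\exp(\alpha M\beta)=\det M$.

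Let $e$ be a nilpotent operator on $V$ with Jordan blocks of sizes $\lambda_1\ge\dots\ge\lambda_r>0$. Put
$$
\Lambda_k=\lambda_1+\dots+\lambda_k,\qquad \Lambda_k=N\ \text{ for }k\ge r.
$$
Choose a basis $v_{i,j}$, $1\le j\le\lambda_i$, with $ev_{i,1}=0$ and $ev_{i,j+1}=v_{i,j}$. Set $v_i=v_{i,1}$, and let $w_i$ be the element of the dual basis corresponding to $v_{i,\lambda_i}$.

The next lemma is a form of the familiar estimate for the minors of $u-e$, compare \cite{PPY,FM}.

\begin{lem}\label{jordan}
Let $\Psi(\alpha,\beta)$ be homogeneous of total degree $2k$, with coefficients in any vector space. Then
$$
\int\exp\bigl(\alpha(u-e)\beta\bigr)\Psi
$$
is divisible by $u^{N-\Lambda_k}$. If $k\le r$, the coefficient of $u^{N-\Lambda_k}$ is $\sum_I\Psi_I$. Here $I$ runs over the $k$-element sets with $\sum_{i\in I}\lambda_i=\Lambda_k$, and $\Psi_I$ is the coefficient of $\prod_{i\in I}\alpha_i\beta_i$ in
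$\Psi\bigl(\sum_{i\in I}\alpha_iw_i,\ \sum_{i\in I}\beta_iv_i\bigr)$.
\end{lem}

\begin{proof}
We may assume that $\Psi$ is a monomial in the Jordan coordinates. The integral then factors over the Jordan blocks. It vanishes unless, for each $i$, the monomial contains the same number $k_i$ of $\alpha$'s and of $\beta$'s from the $i$-th block. In that case $\sum k_i=k$. A block with $k_i=0$ contributes $u^{\lambda_i}$, which proves divisibility.

For $k\le r$, the power $u^{N-\Lambda_k}$ can occur only if $k_i=1$ for all $i$ in a set $I$ as in the statement, and each of these blocks contributes its value at $u=0$. In a block of size $\lambda$, the integral of $\exp(-\sum_j\alpha_j\beta_{j+1})\,\alpha_a\beta_b$ is $1$ for $(a,b)=(\lambda,1)$ and $0$ otherwise.
\end{proof}

\section{The results.}

Realize $\fso_N$ as the skew-symmetric matrices, with generators $X_{ij}=E_{ij}-E_{ji}$ and the form $(x,y)=\frac12\tr xy$. The critical level is then $2-N$. For a subset $J\subset\{1,\dots,N\}$ of even cardinality, let $\Pf_J\in U(\hat\fg_-)$ be the Pfaffian of $(X_{ij}[-1])_{i,j\in J}$. The factors in each of its monomials commute. We put $\Pf_\emptyset=1$, and all sums over $J$ are over subsets of even cardinality. For even $N$, the full Pfaffian $\Pf$ belongs to $\fz(\hat\fg)$ by \cite{M1}.

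\begin{thm}\label{pfaff}
For even $d$ with $2\le d\le N-1$, the element
$$
S_d=\sum_{|J|\le d}\binom{N-1-|J|}{d-|J|}\bigl(T^{d-|J|}\Pf_J\bigr)\Pf_J
$$
is a Segal--Sugawara vector for $\fso_N$. These elements, together with $\Pf$ if $N$ is even, form a complete set.
\end{thm}

\begin{thm}\label{nilp}
Every nilpotent element of a simple Lie algebra of type $A$, $B$, $C$, $D$ or $G_2$ is admissible. In any reductive Lie algebra, zero and the regular nilpotent elements are admissible.
\end{thm}

\begin{thm}\label{descent}
Let $\fg$ be reductive and $\mu=s+e$. Assume that $e$ is admissible in $\fl=\fg_s$. Let $d_i$ and $d'_j$ be the degrees of the basic invariants of $\fg$ and $\fl$ respectively.
\begin{enumerate}
\item One has $\gr\hat F(\mu)=F(\mu)$.
\item Both $F(\mu)$ and $\hat F(\mu)$ are isomorphic to a polynomial algebra over $F_\fl(e)$. The number of its variables of degree $k$ is $\#\{i: d_i\ge k\}-\#\{j: d'_j\ge k\}$.
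\item One has
$$
\lim_{\ve\to0}F(s+\ve e)=F(s)\otimes_{S(\fl)^\fl}F_\fl(e),\qquad
\lim_{\ve\to0}\hat F(s+\ve e)=\hat F(s)\otimes_{ZU(\fl)}\hat F_\fl(e).
$$
\end{enumerate}
\end{thm}

The Main Theorem follows by applying Theorem~\ref{nilp} to the center and the simple ideals of $\fl$, and then applying Theorem~\ref{descent}(1).

\begin{rem}
The proof also exhibits the relations. For example, let $e\in\fso_{10}$ have Jordan type $(3,3,2,2)$. Then $\hat F(e)$ has $20$ generators and the single relation $c_3^2=4c_2\pi^2$, where $c_2=\ev S_6^{(2)}$, $c_3=\ev S_8^{(3)}$ and $\pi=\ev\Pf^{(2)}$. This algebra is not integrally closed.
\end{rem}

\section{Proofs of the theorems.}

\subsection{Proof of Theorem~\ref{pfaff}.}
The image of $S_d$ under \eqref{top} is the sum of the principal $d\times d$ minors. So it suffices to prove that $S_d\in\fz(\hat\fg)$. The element $S_d$ is $\fg$-invariant, and it remains to show that $x[1]S_d=0$ in the vacuum module for all $x\in\fg$.

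We write $S_d$ as a Berezin integral of a product of two loops. The calculation is modelled on the invariance of the density which defines Hecke operators at the critical level \cite{BD,EFK}, but uses no results from these works.

\emph{Step 1: an integral formula.}
Let $\psi,\chi$ be columns of $N$ odd variables each, and put $c=\psi^\top\chi$. Normalize the Berezin integral by $\int c^N/N!=1$. The matrix
$$
n_\psi=\psi\psi^\top=\sum_{i<j}\psi_i\psi_jX_{ij}
$$
is skew-symmetric. Since $\psi^\top\psi=0$, we have
$$
n_\psi^2=0,\qquad n_\psi xn_\psi=q_\psi n_\psi,\qquad (x,n_\psi)=-\tfrac12q_\psi,\qquad\text{where } q_\psi=\psi^\top x\psi .
$$
Expand $(t-\eta)^{-1}$ in non-negative powers of a formal variable $\eta$. Define the following series, with coefficients in the tensor product of $U(\hat\fg_-)$ and the Grassmann algebra:
$$
g=\exp\frac{n_\psi}{t-\eta},\qquad h=\exp\Bigl(-\frac{n_\chi}{t}\Bigr),\qquad \Gamma(\eta)=gh.
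$$
Write $\psi_J$ for the ordered product of the $\psi_j$ with $j\in J$. Then
$$
\Gamma(\eta)=\sum_{J,K}(-1)^{|K|/2}\,\psi_J\chi_K\,\bigl(\exp(\eta T)\Pf_J\bigr)\Pf_K .
$$
The integral $\int c^a\psi_J\chi_K$ equals $(-1)^{|J|/2}a!$ if $J=K$ and $a=N-|J|$, and vanishes otherwise. Putting $m=N-1-d\ge0$, we obtain
\begin{equation}\label{intS}
\int\Bigl(\int_0^c\eta^m\,\Gamma(\eta)\,d\eta\Bigr)
=\sum_{|J|\le d}\frac{(N-1-|J|)!}{(d-|J|)!}\bigl(T^{d-|J|}\Pf_J\bigr)\Pf_J=m!\,S_d .
\end{equation}
The inner integral is formal. It is a finite sum because $c$ is nilpotent.

\emph{Step 2: the action of $x[1]$.}
Define an even derivation $\delta$ of the Grassmann algebra, depending on $\eta$, by
$$
\delta\psi=\eta\,x\psi-\tfrac12q_\psi\psi,\qquad
\delta\chi=[x,n_\psi]\chi+\tfrac12q_\chi\chi .
$$
Then $\delta n_\psi=\eta[x,n_\psi]-q_\psi n_\psi$, and therefore
$$
g^{-1}\delta g=\frac{\eta[x,n_\psi]-q_\psi n_\psi}{t-\eta}-\frac{\eta\,q_\psi n_\psi}{(t-\eta)^2}.
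$$
In the affine Lie algebra at level $2-N$ we have
\begin{align*}
g^{-1}x[1]g&=xt+\frac{t\,[x,n_\psi]}{t-\eta}-\frac{t\,q_\psi n_\psi}{(t-\eta)^2}+(2-N)(x,n_\psi)\\
&=x[1]+[x,n_\psi][0]+g^{-1}\delta g+\tfrac{N-2}{2}\,q_\psi .
\end{align*}
Only the first commutator contributes a central term, since $([y,n_\psi],n_\psi)=0$ for all $y$.

The same formula applies to $h$, with $\eta=0$ and with $(n_\psi,q_\psi)$ replaced by $(-n_\chi,-q_\chi)$. It accounts for the term $\frac12q_\chi\chi$ in $\delta\chi$. The zero mode $[x,n_\psi][0]$ acts on the vector $h$ of the vacuum module by an infinitesimal rotation of $\chi$, which accounts for the other term. Hence
\begin{equation}\label{action}
x[1]\Gamma=\delta\Gamma+\tfrac{N-2}{2}(q_\psi-q_\chi)\Gamma .
\end{equation}

For any element $f$ of the Grassmann algebra,
\begin{equation}\label{div}
\int\Bigl(\delta f+\tfrac{N-2}{2}(q_\psi-q_\chi)f\Bigr)=0 .
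\end{equation}
Indeed, the two infinitesimal rotations in $\delta$ preserve the integral. The rest of $\delta$ is $-\frac12q_\psi E_\psi+\frac12q_\chi E_\chi$, where $E_\psi,E_\chi$ are the Euler operators. Only the part of $f$ of degree $N-2$ in $\psi$ contributes to $\int q_\psi E_\psi f$, and similarly for $\chi$.

By \eqref{action} and \eqref{div}, every polynomial $\phi$ satisfies
$$
\int\phi(c)\,x[1]\Gamma=-\int\phi'(c)\,(\delta c)\,\Gamma .
$$
Take the coefficient of $\eta^a$ in this identity with $\phi(c)=c^{m+a+1}/(m+a+1)$, and sum over $a$. By \eqref{intS},
\begin{equation}\label{boundary}
m!\;x[1]S_d=-\int c^m\,\bigl((\delta c)\,\Gamma\bigr)\big|_{\eta=c}.
\end{equation}

\emph{Step 3: the right-hand side of \eqref{boundary} vanishes.}
Substitute $\chi=\psi+p$. Give the $\psi_i$ charge $1$ and the $p_i$ charge $-1$. Then $c=\psi^\top p$ has charge $0$, and the integral vanishes on elements of non-zero charge.

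We have $\delta c=-\eta\,\psi^\top x\chi+\frac12(q_\psi+q_\chi)c$ and $\psi^\top x\chi=\chi^\top x\psi$. Thus
$$
\delta c\,\big|_{\eta=c}=\tfrac12\,c\;p^\top xp,
$$
which has charge $-2$.

By the Campbell--Hausdorff formula, $\Gamma(c)=\exp Z$, where $Z$ is the logarithm of the matrix
$$
\Bigl(1+\frac{n_\psi}{t-c}\Bigr)\Bigl(1-\frac{n_\chi}{t}\Bigr)
=1+\frac{t\,n_\psi-(t-c)\,n_\chi-c\,\psi\chi^\top}{t(t-c)} .
$$
The part of the numerator of positive charge is $(t-(t-c)-c)\,n_\psi=0$. So $Z$ and $\Gamma(c)$ contain only terms of non-positive charge. The integrand in \eqref{boundary} therefore contains only terms of negative charge, and $x[1]S_d=0$. \qed

\subsection{Proof of Theorem~\ref{nilp}: zero, regular elements and type $G_2$.}
In all parts of the proof we apply Lemma~\ref{criterion}. For $e=0$ take any complete set and $m_i=d_i$. For regular $e$ take $m_i=1$. In both cases $\Delta=0$ and (a) holds.

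Let $\fg$ be of type $G_2$, with complete set $Q,S$ of weights $2,6$. The remaining orbits have dimensions $2q_0+2$, where $q_0=2,3,4$. Include $e$ in an $\fsl_2$-triple $(e,h,f)$. The largest eigenvalue of $\ad h$ on $\fg$ is $q_0$ in each of the three cases \cite{CMc}.

By equivariance, $\rho_e(S)_q$ has $\ad h$-eigenvalue $2q$. Its coefficients have PBW degree at most $6-q$. So it vanishes unless $2q\le q_0(6-q)$. This forces $q\le q_0$, except when $q_0=2$ and $q=3$.

In that case the eigenspace of $\ad h$ in $\fg$ with eigenvalue $2$ is $\BC e$. Hence the coefficients of $\rho_e(S)_3$ are homogeneous cubics in the commuting elements $e[n]$. Taking PBW symbols shows that $\rho_e(S)_3$ is a multiple of
$$
\Bigl(\sum_n e[n]\zeta^{n+1}\Bigr)^3=\rho_e(Q^3)_3 .
$$
We remove it by subtracting a multiple of $Q^3$ from $S$.

Now \eqref{order} gives (a) with $(m_1,m_2)=(1,6-q_0)$. Since $\dim\fg_e=12-2q_0$, we have $\Delta=0$.

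\subsection{Proof of Theorem~\ref{nilp}: orders of vanishing in classical types.}\label{orders}
Let $\fg$ be $\fsl_N$, $\fsp_N$ or $\fso_N$, and use the notation of Section~4. We index the Segal--Sugawara vectors other than $\Pf$ by their weights.

For $\fso_N$ we use the complete set of Theorem~\ref{pfaff}. For $\fsl_N$ and $\fsp_N$ we use the complete sets of \cite{CM,M2,Y}. There $S_d$ is a linear combination of symmetrized sums of principal minors
$$
\int(\alpha\beta)^{N-n}\,(\alpha X[-r_1]\beta)\cdots(\alpha X[-r_n]\beta),\qquad r_1+\dots+r_n=d,
$$
where $X$ is the matrix of generators of $\fg$. Here $2\le d\le N$, and $d$ is even for $\fsp_N$.

In all three cases, $\rho_e(S_d)$ is a sum of terms indexed by pairs $k',j\ge0$, with the following property.
\begin{itemize}
\item[($*$)] The term is $O(\zeta^{k'+j})$. It is the coefficient of $u^{N-d+j}$ in an integral as in Lemma~\ref{jordan}, with $\Psi$ of degree $2k'$.
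\end{itemize}
Here $k'$ is the number of factors from $\fg[t]$.

For $\fsl_N$ and $\fsp_N$ we take $j=d-n$. Property ($*$) follows by replacing each factor $\alpha X[-r]\beta$ either by its scalar part or by its part in $\fg[t][[\zeta]]$. The scalar part occurs only for $r=1$, and is given by a matrix of the same Jordan type as $e$.

For $\fso_N$ we take $j=d-|J|$. Put $\alpha=\frac12(\psi-\chi)^\top$ and $\beta=\psi+\chi$, so that
$$
\alpha(u-e)\beta=u\,\psi^\top\chi+(e,n_\psi)-(e,n_\chi).
$$
With $n_\psi(\zeta)=\sum_{a\ge0}n_\psi[a]\zeta^{a+1}$, we get
\begin{multline}\label{gen}
\sum_Ju^{N-|J|}\,\rho_e(\Pf_J)(\zeta_1)\,\rho_e(\Pf_J)(\zeta_2)\\
=\int\exp\bigl(\alpha(u-e)\beta\bigr)\exp\bigl(n_\psi(\zeta_1)\bigr)\exp\bigl(-n_\chi(\zeta_2)\bigr).
\end{multline}
The operator $T^j$ becomes $(\zeta_1^2\partial_{\zeta_1})^j$, which raises the order by $j$. This proves ($*$).

By Lemma~\ref{jordan}, a non-zero term has $d-j\le\Lambda_{k'}$. Hence $d\le\min(N,\Lambda_{k'}+j)\le\Lambda_{k'+j}$. So (a) holds for $S_d$ with
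$$
m_d=\min\{k:\Lambda_k\ge d\}.
$$
For $\fso_N$ with $N$ even, we also have the integral over $\psi$ alone
\begin{equation}\label{pfint}
\rho_e(\Pf)=\int\exp\bigl(-\tfrac12\psi^\top e\psi\bigr)\exp\bigl(n_\psi(\zeta)\bigr).
\end{equation}
Since $e$ has rank $N-r$, condition (a) holds for $\Pf$ with $m_{\Pf}=r/2$.

We now compute $\Delta$. Let $o$ be the number of odd parts of $\lambda$, and put
$$
\Sigma=\sum_i i\lambda_i=\sum_{k\ge0}(N-\Lambda_k),\qquad
\nu=\#\{0\le k<r:\ \Lambda_k\text{ is even}\}.
$$
We sum the identity $m_d=\#\{k\ge0:\Lambda_k<d\}$ over the relevant $d$, and use the standard formulas for $\dim\fg_e$ \cite{CMc}. The result is
$$
\begin{array}{c|c|c}
\fg & 2\sum_i m_i & \dim\fg_e+\ell\\ \hline
\fsl_N & 2\Sigma-2 & 2\Sigma-2\\
\fsp_N & \Sigma+r-\nu & \Sigma+o/2\\
\fso_N & \Sigma-\nu & \Sigma-\lceil o/2\rceil .
\end{array}
$$
For $\fsp_N$ the odd parts have even multiplicities, so $r-\nu=o/2$. Thus $\Delta=0$ for $\fsl_N$ and $\fsp_N$, and the theorem is proved in these cases.

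\subsection{Proof of Theorem~\ref{nilp}: the orthogonal relations.}
Let $\fg=\fso_N$. The even parts of $\lambda$ have even multiplicities. Call a maximal run of equal parts
$$
\lambda_{k_0+1}=\dots=\lambda_{k_0+2n}=a
$$
\emph{even} if both $a$ and $\Lambda_{k_0}$ are even. For such a run $k_0$ is even too.

The number $\nu$ counts the parts $\lambda_{k+1}$ for which $\Lambda_k$ is even. These are every other odd part, starting from the first, and all parts in even runs. By the table, $\Delta$ is the sum of the numbers $n$ over the even runs.

Let $c_k(x)$ be the coefficient of $\zeta^ku^{N-\Lambda_k}$ in $\det(u-e-\zeta x)$. Consider the indices $k$ with $k_0\le k\le k_0+2n$ for some even run. We have $c_0=1$. For $0<k<r$ we have $c_k=H_d^{(m_d)}$ with $d=\Lambda_k$. If $k=r$ occurs, then $N$ is even, and $c_r$ is the square of the symbol of $\Pf^{(r/2)}$. Let $\Phi$ consist of the members of the complete set which appear in this way. Note that $\lambda_k\ge2$ for all the indices $k>0$ under consideration.

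\emph{Condition (b).}
Identify $V^*$ with $V$ by the symmetric form $\langle\,,\rangle$, so that $(\ker e^j)^\perp=\im e^j$. The subspace $W=\ker e\cap\im e$ is isotropic. Hence $\fa=\bigwedge^2W\subset\fso_N$ is abelian. If $\lambda_i\ge2$, then both $v_i$ and $w_i$ lie in $W$.

Let $d=\Lambda_k$ with $0<k<r$ as above. A term in ($*$) contributing to $S_d^{(k)}$ has $k'+j=k$ and
$$
\Lambda_k-j\le\Lambda_{k-j}\le\Lambda_k-2j .
$$
So $j=0$, and only zero modes contribute. By \eqref{gen}, $S_d^{(k)}$ is the coefficient of $u^{N-\Lambda_k}$ in the integral of Lemma~\ref{jordan}, where $\Psi$ is the part of degree $2k$ of $\exp(n_\psi)\exp(-n_\chi)$. By that lemma, we may restrict $\alpha,\beta$, and therefore $\psi,\chi$, to $W$. Then $n_\psi$ and $n_\chi$ have coefficients in $\fa$, so $S_d^{(k)}\in S^k(\fa)$.

If $\Pf$ belongs to $\Phi$, then $\lambda_r\ge2$ and $\ker e=W$. The coefficient of $\zeta^{r/2}$ in \eqref{pfint} involves the highest non-zero power of $\psi^\top e\psi$. Multiplication by this power restricts $\psi$ to $\ker e$ in the other factor. Hence $\Pf^{(r/2)}\in S^{r/2}(\fa)$.

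\emph{Condition (c).}
We claim that, for each even run and each $x\in\fg$, the polynomial
$$
f(y)=\sum_{i=0}^{2n}c_{k_0+i}(x)\,y^i
$$
is a square. Constraints of this form are known from the local theory of orthogonal Hitchin systems \cite{CD,BK}. We include a proof.

Consider the matrices $Y=(\langle w_i,xv_j\rangle)$ and $D=\mathrm{diag}(0^{k_0},1^{2n})$ of size $k_0+2n$. Lemma~\ref{jordan} gives $c_k=\sum_I\det(-Y_I)$. Here $Y_I$ is the principal submatrix, and $I$ runs over the $k$-element subsets of $\{1,\dots,k_0+2n\}$ containing $\{1,\dots,k_0\}$. Therefore
$$
y^{k_0}f(y)=\det(D-yY).
$$

The vectors $v_i$ with $i\le k_0+2n$ form a basis of $W_a=\ker e\cap\im e^{a-1}$, and so do the corresponding $w_i$. In this pair of bases, $Y$ is the matrix of the skew-symmetric form $\langle\,\cdot\,,x\,\cdot\,\rangle$. Likewise, $D$ is the matrix of the form
$$
(e^{a-1}v',\,e^{a-1}v)\mapsto\langle e^{a-1}v',v\rangle,
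$$
which is skew-symmetric because $a$ is even. So $\det(D-yY)$ is a constant times the square of a Pfaffian. Since $k_0$ is even, the claim follows.

The function $c_{k_0}$ is not identically zero. Indeed, the form with matrix $D$ has a kernel of even dimension $k_0$, and $x$ induces an arbitrary skew-symmetric form on that kernel. The square root of $f/c_{k_0}$ with constant term $1$ has degree at most $n$, so it is determined by $c_{k_0},\dots,c_{k_0+n}$. Consequently the $n$ functions $c_{k_0+n+1},\dots,c_{k_0+2n}$ are rational functions of the preceding ones.

Summing over the even runs, we find $\Delta$ generators of $C$, each algebraic over the generators preceding it. This proves (c), and completes the proof of Theorem~\ref{nilp}. \qed

\subsection{Proof of Theorem~\ref{descent}: transfer of relations.}
Choose any complete set $S_i$ for $\fg$. Choose a complete set $S'_j$ for $\fl$ as in Definition~\ref{adm}, with images $H'_j\in S(\fl)^\fl$. Consider the graded polynomial algebras
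$$
P=\BC[\xi_{i,k}],\qquad P'=\BC[y_{j,k}],\qquad k\ge1,\qquad \deg\xi_{i,k}=\deg y_{j,k}=k .
$$
Let $\varphi_\mu:P\to B(\mu)$ and $\varphi'_e:P'\to B_\fl(e)$ send the variables to $S_i^{(k)}$ and $(S'_j)^{(k)}$ respectively. Let $\bar\varphi_\mu:P\to F(\mu)$ send $\xi_{i,k}$ to $H_i^{(k)}$, which is zero for $k>d_i$.

The automorphism $\tau:x[-r]\mapsto x[-r]+\delta_{r1}(s,x)$ of $U(\hat\fl_-)$ preserves $\fz(\hat\fl)$, because it changes only generators from the center of $\fl$. It satisfies $\rho^\fl_{s+e}=\rho^\fl_e\circ\tau$. By Proposition~\ref{hc}(1) and Theorem~\ref{ff},
\begin{equation}\label{miura}
\tau(\hc S_i)=f_i(S'_1,\dots,S'_\ell)+\bigl(\text{monomials containing some }T^aS'_j,\ a\ge1\bigr)
\end{equation}
for some polynomials $f_i$. Applying \eqref{top} gives
$$
H_i(s+x)=f_i(H'_1(x),\dots,H'_\ell(x)),\qquad x\in\fl.
$$
Let $M=(M_{ij})$ be the Jacobian matrix of $(f_i)$ at the origin. It is invertible, since the stabilizer of $s$ in the Weyl group of $\fg$ is the Weyl group of $\fl$. For degree reasons, $M_{ij}=0$ if $d'_j>d_i$.

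In the right-hand side of \eqref{miura}, substitute $(\zeta^2\partial_\zeta)^a\sum_{k\ge1}y_{j,k}\zeta^k$ for $T^aS'_j$. Let $\Theta(\xi_{i,k})$ be the coefficient of $\zeta^k$ in the result. This defines a filtered homomorphism $\Theta:P\to P'$. Since $H'_j(\ve e)=0$, we have
\begin{equation}\label{theta}
\hc\circ\varphi_{s+\ve e}=\varphi'_{\ve e}\circ\Theta\qquad\text{for all }\ve\in\BC.
\end{equation}
The monomials containing $T$ contribute terms of lower degree. So the associated graded map $\theta$ has the form
$$
\theta(\xi_{i,k})=\sum_jM_{ij}\,y_{j,k}+\bigl(\text{products of variables of smaller degree}\bigr).
$$
Hence $\theta$ and $\Theta$ are isomorphisms, and $\Theta^{-1}$ is filtered.

Let $\mathcal J\subset P'$ be the homogeneous ideal generated by the relations of $F_\fl(e)$. These relations involve only the $y_{j,k}$ with $k\le d'_j$. Admissibility says that $\varphi'_e(\mathcal J)=0$. By \eqref{theta} and Proposition~\ref{hc}(2), we get $\varphi_\mu(\Theta^{-1}\mathcal J)=0$.

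Let $\mathcal I\subset P$ be the ideal generated by the $\xi_{i,k}$ with $k>d_i$. Put $K=\ker(\ev\circ\varphi_\mu)$. Then $K$ contains both $\mathcal I$ and $\Theta^{-1}\mathcal J$. Taking leading terms gives
\begin{equation}\label{sandwich}
\mathcal I+\theta^{-1}\mathcal J\ \subset\ \gr K\ \subset\ \ker\bar\varphi_\mu .
\end{equation}

Next we compute $R=P/(\mathcal I+\theta^{-1}\mathcal J)$. Fix $k$. The linear parts of the $\theta(\xi_{i,k})$ with $d_i<k$ are linearly independent, and they involve only the $y_{j,k}$ with $d'_j<k$. It follows that the elements
$$
\xi_{i,k}\quad(k>d_i),\qquad\theta^{-1}(y_{j,k})\quad(k\le d'_j)
$$
can be completed to a free homogeneous generating set of $P$. Choose the additional generators $z_1,\dots,z_n$ independently of $e$. The number of them in degree $k$ is $\#\{i:d_i\ge k\}-\#\{j:d'_j\ge k\}$, so $n=\frac12(\dim\fg-\dim\fl)$. We obtain
\begin{equation}\label{R}
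R\cong F_\fl(e)[z_1,\dots,z_n].
\end{equation}
By \eqref{sandwich}, $F(\mu)$ is a quotient of $R$.

\subsection{Proof of Theorem~\ref{descent}: the degeneration.}
Fix $j$ and $k\le d'_j$, and put $q=d'_j-k$. Let $a=\ev\varphi'_e(y_{j,k})\in U(\fl)$ be the corresponding generator of $\hat F_\fl(e)$. Consider
$$
b(\ve)=\varphi_{s+\ve e}(\Theta^{-1}y_{j,k})\in B(s+\ve e).
$$
It is polynomial in $\ve$ and has filtration degree at most $k$. We claim that
\begin{equation}\label{lead}
b(\ve)=\ve^q\bigl(a+O(\ve)\bigr).
\end{equation}

By \eqref{theta} and \eqref{order}, we have $\hc b(\ve)=\ve^q(a+O(\ve))$. Now $b(\ve)$ commutes with the center of $\fl$ and with the coefficients of $\rho_{s+\ve e}(Q)$. So its lowest non-zero coefficient in $\ve$ lies in the space of Proposition~\ref{hc}(2) for $\mu=s$, and has non-zero image under $\hc$. Hence $b(\ve)$ is divisible by $\ve^q$. The coefficient of $\ve^q$ lies in that space and is mapped to $a$. The element $a$ lies in the same space, since $\fl$ commutes with $B(s)$, and $\hc(a)=a$. Injectivity of $\hc$ proves \eqref{lead}.

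Apply $\ev$ to \eqref{lead} and take symbols in degree $k$. We see that $\lim F(s+\ve e)$ contains the generators of $F_\fl(e)$. It also contains the elements
$$
\bar z_i=\bar\varphi_s(z_i)\in S(\fg)^\fl .
$$

These elements are algebraically independent over $S(\fl)$. This is a special case of Knop's theorem \cite{Kn}, in the form used in \cite{IR}, and it can be seen directly as follows. Equations \eqref{R} and \eqref{lead} for $e=0$ show that $F(s)$ is generated by the $H'_j$ and the $\bar z_i$. By Theorem~\ref{trdeg}, these $\ell+n$ elements are algebraically independent. Let $L\subset G$ be the Levi subgroup corresponding to $\fl$. The map $\fg\to\fl\times\BC^n$ given by the orthogonal projection and the $\bar z_i$ has $L$-stable image, and this image is dense in $(\fl/\!\!/L)\times\BC^n$. The generic fibres of $\fl\to\fl/\!\!/L$ are single orbits, so the map is dominant.

We have shown that
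$$
\lim_{\ve\to0}F(s+\ve e)\ \supset\ F_\fl(e)[\bar z_1,\dots,\bar z_n]\ \cong\ R .
$$
The left-hand side has the Poincar\'e series of $F(\mu)$, and $F(\mu)$ is a quotient of $R$. Therefore this inclusion is an equality and $R\cong F(\mu)$. This proves the assertions of (2) and (3) about $F(\mu)$. It also shows that both inclusions in \eqref{sandwich} are equalities.

To prove (1), let $0\ne u\in\hat F(\mu)$, and choose a preimage of $u$ in $P$ of the least possible degree. Its leading term does not lie in $\gr K=\ker\bar\varphi_\mu$. The image of this leading term in $F(\mu)$ is thus non-zero, and it is the symbol of $u$. Hence $\gr\hat F(\mu)=F(\mu)$.

Since $\Theta^{-1}\mathcal J\subset K$, the assignments
$$
y_{j,k}\mapsto\ev\varphi_\mu(\Theta^{-1}y_{j,k})\quad(k\le d'_j),\qquad z_i\mapsto\ev\varphi_\mu(z_i)
$$
define a filtered homomorphism $F_\fl(e)[z_1,\dots,z_n]\to\hat F(\mu)$. Its associated graded is the isomorphism $R\cong F(\mu)$. This completes the proof of (2).

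Finally, $\lim\hat F(s+\ve e)$ contains the elements $\hat z_i=\ev\varphi_s(z_i)$ and, by \eqref{lead}, the generators of $\hat F_\fl(e)$. Each of them lies in the limit of the filtered component of its own degree. Their symbols generate $F_\fl(e)[\bar z_1,\dots,\bar z_n]$. By (1), comparison of dimensions gives
$$
\lim_{\ve\to0}\hat F(s+\ve e)=\hat F_\fl(e)[\hat z_1,\dots,\hat z_n],
$$
a polynomial algebra over $\hat F_\fl(e)$. For $e=0$ this reads $\hat F(s)=ZU(\fl)[\hat z_1,\dots,\hat z_n]$. The two equalities together give the second formula in (3). \qed

\end{document}
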